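\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\mesh}{\bar\delta}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diverg}{div}

\title{Discretization Limits of Maximum \emph{a Posteriori}
State Path Estimation: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The most probable state path of a noisy dynamical system is usually computed
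after its dynamics have been discretized. Dutra, Teixeira and Aguirre showed
that the scheme matters even in the limit: the trapezoidal estimator
hypo-converges to the Onsager--Machlup estimator, and the Euler estimator to
the minimum energy estimator. In this paper, we give a shorter proof of their
theorem. Jacobi's formula turns each discretized merit, with its determinants,
into an integral of the same form as its limit. The representation is exact, so
there is no remainder to estimate, and both limits follow at once by bounded
convergence. The proof needs only a continuous drift with a continuous
Jacobian, and partitions whose mesh vanishes.
\end{abstract}

\section{Introduction}

Many systems studied in engineering evolve according to a stochastic
differential equation (SDE) and are observed at finitely many instants. Their
maximum \emph{a posteriori} (MAP) state paths are the maximizers of a merit
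function that contains the Onsager--Machlup functional \citep{zeitouni1987}.
When the divergence of the drift is left out of this functional, the maximizers
are called minimum energy paths. In computations, both merits are commonly
replaced by the posterior log-density of a discretized model.

\citet[Sec.~8]{dutra2014} proved that such discretized problems hypo-converge
to MAP estimation under the trapezoidal scheme, and to minimum energy
estimation under the Euler scheme. \citet[Chap.~3]{dutra2014thesis} extended
the result to systems with unknown parameters. The original proof, which is the
most direct one we know of, rests on four lemmas. The first controls piecewise
constant interpolants through moduli of continuity, and the second treats the
Euler merit. The third treats the trapezoidal merit, by expanding a matrix
logarithm in a power series and summing the remainders. The fourth obtains the
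density of piecewise linear paths from spline approximation.

Related limits appear in other fields. That the divergence term depends on the
discretization rule is classical in the theory of path integrals
\citep{wissel1979}, and its role in data assimilation was examined by
\citet{sugiura2017}. Discretizations of the Freidlin--Wentzell action were
analyzed by \citet{wan2018}, \citet{hong2025} and \citet{jin2026}. In
particular, \citet{hong2025} write the discrete action as an integral whose
coefficients are frozen at the partition points. Their action has no
determinant, however, and the determinant is what separates the two limits
above. Can it be brought under the same integral?

In this paper, we show that it can. We keep the general plan of
\citet{dutra2014}, which is to prove density and then convergence of the merits
along convergent sequences, and we simplify its execution by
\emph{i)}~writing the discretized merits exactly as integrals, which removes
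the series and its remainders;
\emph{ii)}~passing to the limit pointwise, for both schemes together, which
removes the moduli of continuity; and
\emph{iii)}~reading both density and uniform convergence off the reproducing
kernel of the path space, which removes the approximation theory.
The tools themselves are classical: Jacobi's formula
\citep[Chap.~8]{magnus1999}, the kernel $1+\min\{s,t\}$ \citep{berlinet2004},
and the orthogonality argument by which kernels span their space
\citep{aronszajn1950}.

The paper is arranged as follows. Sec.~\ref{sec:example} shows the idea on a
scalar system. The continuous-discrete and discretized problems are stated in
Secs.~\ref{sec:cd} and~\ref{sec:disc}, and the theorem is proved in
Sec.~\ref{sec:limit}. Sec.~\ref{sec:conclusions} concludes.

\section{Motivating example}
\label{sec:example}

Consider $\dd X_t=\tanh(X_t)\,\dd t+\dd W_t$, which was also used as an example
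by \citet{dutra2014}. A trapezoidal step of length $\delta_k<2$, from
$(t_k,x_k)$ to $(t_{k+1},x_{k+1})$, adds the Jacobian term $\ln(1-\delta_k a)$
to the log-density, where $a=\frac12\tanh'(x_{k+1})$. Instead of expanding this
term, we write it as an integral over the step:
\[
  \ln(1-\delta_k a)=-\int_{t_k}^{t_{k+1}}\frac{a}{1-(t-t_k)a}\,\dd t .
\]
As the steps shrink along a path $\phi$, the denominator tends to one and the
integrand tends to $\frac12\tanh'(\phi(t))$. This is the Onsager--Machlup
correction. An Euler step has $a=0$, so no correction appears. The general
proof is this computation with $a$ replaced by a matrix.

\section{Continuous-discrete MAP estimation}
\label{sec:cd}

Let the state take values in $\R^n$ and satisfy
\[
  \dd X_t=f(t,X_t)\,\dd t+G\,\dd W_t,\qquad t\in\cT:=[0,T].
\]
The initial state has density $\nu$. At each instant $t$ of a finite set
$\cT_{\mathrm m}\subset\cT$, a value $y_t$ is measured, with likelihood
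$\psi_t(y_t|x)$. We write $\norm{\cdot}$ for the Euclidean norm and the induced
matrix norm.

\begin{assum}[model]
\label{as:model}
The drift $f$ and its Jacobian $\nabla_xf$ are continuous on $\cT\times\R^n$.
The matrix $G$ is invertible. The functions $\nu$ and $\psi_t(y_t|\cdot)$ are
continuous and nonnegative.
\end{assum}

These conditions follow from those of \citet{dutra2014}; only the joint
continuity of $\nabla_xf$ needs comment. They take $f$ continuous, with second
$x$-derivatives bounded uniformly in $t$. By Taylor's theorem, for each
$v\in\R^n$ the continuous functions $[f(t,x+hv)-f(t,x)]/h$ then converge to
$\nabla_xf(t,x)v$ uniformly as $h\to0$, so the limit is continuous.

Paths belong to the Hilbert space $\cH$ of absolutely continuous
$\phi\colon\cT\to\R^n$ with $\dot\phi\in L^2$, whose inner product is
\[
  \langle\phi,\zeta\rangle_{\cH}
  :=\phi(0)^\top\zeta(0)+\int_0^T\dot\phi(t)^\top\dot\zeta(t)\,\dd t .
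\]
Set $Q:=(GG^\top)^{-1}$ and $\norm{x}_Q^2:=x^\top Qx$. With $\ln0:=-\infty$,
collect the initial and measurement terms in
\[
  L(\phi):=\ln\nu(\phi(0))+\sum_{t\in\cT_{\mathrm m}}\ln\psi_t(y_t|\phi(t))
  \in[-\infty,\infty).
\]
For a fixed $\theta\in[0,1]$, define the merit
\begin{equation}
\label{eq:M}
  M(\phi):=L(\phi)-\int_0^T\Big[\tfrac12\norm{\dot\phi(t)-f(t,\phi(t))}_Q^2
  +\theta\diverg f(t,\phi(t))\Big]\dd t .
\end{equation}
\emph{Minimum energy estimation} is the maximization of $M$ with $\theta=0$,
and \emph{MAP state path estimation} is its maximization with
$\theta=\frac12$. These two merits are denoted $H_{\mathrm e}$ and $H$ by
\citet{dutra2014}.

\section{Discretized MAP state path estimation}
\label{sec:disc}

For each $i\geq1$, let $\cP_i=\{0=t_0<\dots<t_N=T\}$ be a partition that
contains $\cT_{\mathrm m}$. We omit the index $i$ from $N$, from the points
$t_k$ and from the steps $\delta_k:=t_{k+1}-t_k$. The mesh is
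$\mesh_i:=\max_k\delta_k$. Let $\cH_i\subset\cH$ be the space of paths that are
affine between consecutive points of $\cP_i$.

Given $\phi\in\cH_i$, put $x_k:=\phi(t_k)$ and
\[
  g_k:=(1-\theta)f(t_k,x_k)+\theta f(t_{k+1},x_{k+1}),\qquad
  A_k:=\theta\,\nabla_xf(t_{k+1},x_{k+1}).
\]
The discretized problem is the maximization over $\cH_i$ of
\begin{equation}
\label{eq:Mi}
  M_i(\phi):=L(\phi)
  -\frac12\sum_{k=0}^{N-1}\delta_k
   \Big\lVert\frac{x_{k+1}-x_k}{\delta_k}-g_k\Big\rVert_Q^2
  +\sum_{k=0}^{N-1}\ln\lvert\det(\I-\delta_kA_k)\rvert .
\end{equation}
For $\theta=0$ this is the \emph{Euler merit} $S_i$ of \citet{dutra2014}, and
for $\theta=\frac12$ it is their \emph{trapezoidal merit} $V_i$. They omit the
absolute value, as the determinants are positive for the fine partitions and
bounded Jacobians that they consider.

We now remove the sums from \eqref{eq:Mi}. To each $\phi\in\cH_i$ we associate
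the functions on $[0,T)$ given by
\begin{equation}
\label{eq:frozen}
  g(t):=g_k,\qquad A(t):=A_k,\qquad\tau(t):=t-t_k
  \qquad\text{for }t\in[t_k,t_{k+1}).
\end{equation}

\begin{lem}
\label{lem:integral}
Let $\phi\in\cH_i$ and suppose that $\mesh_i\norm{A_k}\leq\frac12$ for all $k$.
Then $\norm{(\I-\tau A)^{-1}}\leq2$ and
\begin{equation}
\label{eq:integral}
  M_i(\phi)=L(\phi)-\int_0^T\Big[\tfrac12\norm{\dot\phi-g}_Q^2
  +\tr\big((\I-\tau A)^{-1}A\big)\Big]\dd t .
\end{equation}
\end{lem}

\begin{proof}
For $0\leq s\leq\delta_k$ we have $\norm{sA_k}\leq\frac12$, so
$B(s):=\I-sA_k$ has an inverse of norm at most $2$. Jacobi's formula,
$\frac{\dd}{\dd s}\ln\lvert\det B\rvert=\tr\big(B^{-1}\frac{\dd B}{\dd s}\big)$,
gives
\[
  \ln\lvert\det(\I-\delta_kA_k)\rvert
  =-\int_0^{\delta_k}\tr\big((\I-sA_k)^{-1}A_k\big)\,\dd s .
\]
Also, $\dot\phi=(x_{k+1}-x_k)/\delta_k$ on $(t_k,t_{k+1})$. Summing over $k$
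yields \eqref{eq:integral}.
\end{proof}

Note that \eqref{eq:M} is the same expression as \eqref{eq:integral}, with
$g=f(\cdot,\phi)$, $A=\theta\nabla_xf(\cdot,\phi)$ and $\tau=0$. What is left
is a matter of continuity.

\section{Limit of the discretized problems}
\label{sec:limit}

From now on we assume that $\mesh_i\to0$. Convergence of paths is in the norm
of $\cH$ unless stated otherwise. We use convergence of hypographs in its usual
sequential form \citep[cf.][Thm.~3.3.2]{polak1997}.

\begin{defn}[hypo-convergence]
\label{def:hypo}
The maximization of $M_i$ over $\cH_i$ hypo-converges to that of $M$ over $\cH$
if, for every $\phi\in\cH$,
\begin{enumerate}
\item[a.] there are $\phi_i\in\cH_i$ with $\phi_i\to\phi$ and
  $\liminf M_i(\phi_i)\geq M(\phi)$;
\item[b.] $\limsup M_i(\phi_i)\leq M(\phi)$ whenever $\phi_i\in\cH_i$ converge
  to $\phi$ along an infinite set of indices.
\end{enumerate}
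\end{defn}

The two facts that we need about $\cH$ come from a single identity.

\begin{lem}
\label{lem:ramp}
Convergence in $\cH$ implies uniform convergence, and every $\phi\in\cH$ is the
limit of a sequence $\phi_i\in\cH_i$.
\end{lem}

\begin{proof}
For $s\in\cT$ and a unit vector $v$, the ramp
$r_{s,v}(t):=(1+\min\{s,t\})v$ satisfies
\begin{equation}
\label{eq:ramp}
  \langle\phi,r_{s,v}\rangle_{\cH}=\phi(s)^\top v
  \qquad\text{for all }\phi\in\cH .
\end{equation}
As $\norm{r_{s,v}}_{\cH}^2=1+s$, the Cauchy--Schwarz inequality gives
$\norm{\phi(s)}\leq\sqrt{1+T}\,\norm{\phi}_{\cH}$, which is the first claim.

The paths $\phi$ with $\dist(\phi,\cH_i)\to0$ form a closed subspace, because
each $\dist(\cdot,\cH_i)$ is a seminorm bounded by the norm. This subspace
contains every ramp: if $s'$ is a point of $\cP_i$ nearest to $s$, then
$r_{s',v}\in\cH_i$ and
$\norm{r_{s,v}-r_{s',v}}_{\cH}^2=\lvert s-s'\rvert\leq\mesh_i$. By
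\eqref{eq:ramp} its orthogonal complement is $\{0\}$, so it is all of $\cH$.
\end{proof}

We can now prove the theorem.

\begin{thm}
\label{thm:main}
Let Assumption~\ref{as:model} hold, let $\theta\in[0,1]$ and let $\mesh_i\to0$.
If $\phi_i\in\cH_i$ converge to $\phi$ along an infinite set of indices, then
\begin{equation}
\label{eq:limit}
  M_i(\phi_i)\to M(\phi).
\end{equation}
Consequently, the maximization of $M_i$ hypo-converges to that of $M$. In
particular, the trapezoidal problems hypo-converge to MAP state path
estimation, and the Euler problems to minimum energy estimation.
\end{thm}

\begin{proof}
By Lem.~\ref{lem:ramp}, $\phi_i\to\phi$ uniformly. Hence
$L(\phi_i)\to L(\phi)$ in $[-\infty,\infty)$, and the graphs of the $\phi_i$
lie in a compact set, on which $\norm{f}$ and $\norm{\nabla_xf}$ are at most
some $K$. Let $g^{i}$, $A^{i}$, $\tau^{i}$ be the functions \eqref{eq:frozen}
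associated with $\phi_i$. Once $\mesh_iK\leq\frac12$, Lem.~\ref{lem:integral}
applies, with $\norm{g^i}\leq K$ and with the trace in \eqref{eq:integral} at
most $2nK$ in absolute value.

Fix $t\in[0,T)$. Both ends of the step containing $t$ tend to $t$. The values
of $\phi_i$ at these ends tend to $\phi(t)$, since $\phi_i\to\phi$ uniformly
and $\phi$ is continuous. Therefore
\[
  g^i(t)\to f(t,\phi(t)),\qquad
  A^i(t)\to\theta\,\nabla_xf(t,\phi(t)),\qquad
  \tau^i(t)\to0 .
\]
By bounded convergence, the integral of the trace tends to
$\theta\int_0^T\diverg f(t,\phi(t))\,\dd t$, and $g^i\to f(\cdot,\phi)$ in
$L^2$. Since $\dot\phi_i\to\dot\phi$ in $L^2$ too, the quadratic term also
converges. Thus \eqref{eq:integral} tends to \eqref{eq:M}, which is
\eqref{eq:limit}.

Condition b of Definition~\ref{def:hypo} is contained in \eqref{eq:limit}.
Condition a follows by applying \eqref{eq:limit} to the sequence given by
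Lem.~\ref{lem:ramp}.
\end{proof}

\section{Conclusions and Future Work}
\label{sec:conclusions}

In this paper, we proved the theorem of \citet{dutra2014} by writing the
discretized and continuous-discrete merits with one formula. In that formula,
the coefficient of the divergence is the weight $\theta$ that the scheme gives
to the end of each step, which explains why the two schemes have different
limits.

The proof also uses fewer hypotheses than the original statement. The
partitions need not be nested, and the product $N\mesh_i$ need not be bounded.
Neither second derivatives nor global bounds on the drift are used. The theorem
therefore covers the merits of the Van der Pol oscillator simulated by
\citet[Sec.~9]{dutra2014}, whose drift is unbounded. Like the original, it is a
statement about optimization problems: the probabilistic meaning of the merits
and the existence of cluster points of the estimates are separate questions.

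A natural next step is to try the same representation for joint state path and
parameter estimation \citep{dutra2014thesis}, and for schemes with several
implicit stages.

\begin{thebibliography}{99}

\bibitem[Aronszajn(1950)]{aronszajn1950}
N.~Aronszajn. Theory of reproducing kernels.
\emph{Transactions of the American Mathematical Society}, 68:337--404, 1950.

\bibitem[Berlinet and Thomas-Agnan(2004)]{berlinet2004}
A.~Berlinet and C.~Thomas-Agnan.
\emph{Reproducing Kernel Hilbert Spaces in Probability and Statistics}.
Kluwer, 2004.

\bibitem[Dutra(2014)]{dutra2014thesis}
D.~A. Dutra. \emph{Maximum a Posteriori Joint State Path and Parameter
Estimation in Stochastic Differential Equations}. PhD thesis, Universidade
Federal de Minas Gerais, 2014. arXiv:1704.01847.

\bibitem[Dutra et~al.(2014)]{dutra2014}
D.~A. Dutra, B.~O.~S. Teixeira, and L.~A. Aguirre. Maximum a posteriori state
path estimation: discretization limits and their interpretation.
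\emph{Automatica}, 50(5):1360--1368, 2014. arXiv:1403.5194.

\bibitem[Hong et~al.(2025)]{hong2025}
J.~Hong, D.~Jin, and D.~Sheng. Convergence analysis for minimum action methods
coupled with a finite difference method.
\emph{IMA Journal of Numerical Analysis}, 45:1501--1536, 2025.
arXiv:2102.04061.

\bibitem[Jin(2026)]{jin2026}
D.~Jin. First-order convergence of finite-difference approximations to the
minimum action for diffusions with multiplicative noise.
arXiv:2611.19414, 2026.

\bibitem[Magnus and Neudecker(1999)]{magnus1999}
J.~R. Magnus and H.~Neudecker. \emph{Matrix Differential Calculus with
Applications in Statistics and Econometrics}. Wiley, revised edition, 1999.

\bibitem[Polak(1997)]{polak1997}
E.~Polak. \emph{Optimization: Algorithms and Consistent Approximations}.
Springer, 1997.

\bibitem[Sugiura(2017)]{sugiura2017}
N.~Sugiura. The Onsager--Machlup functional for data assimilation.
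\emph{Nonlinear Processes in Geophysics}, 24:701--712, 2017. arXiv:1703.06663.

\bibitem[Wan et~al.(2018)]{wan2018}
X.~Wan, H.~Yu, and J.~Zhai. Convergence analysis of a finite element
approximation of minimum action methods.
\emph{SIAM Journal on Numerical Analysis}, 56, 2018. arXiv:1710.03471.

\bibitem[Wissel(1979)]{wissel1979}
C.~Wissel. Manifolds of equivalent path integral solutions of the
Fokker--Planck equation. \emph{Zeitschrift f\"ur Physik B}, 35:185--191, 1979.

\bibitem[Zeitouni and Dembo(1987)]{zeitouni1987}
O.~Zeitouni and A.~Dembo. A maximum a posteriori estimator for trajectories of
diffusion processes. \emph{Stochastics}, 20:221--246, 1987.

\end{thebibliography}

\end{document}
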